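\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Exp}{Exp}

\title{Lempert's disc formula on projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'arusson and Sigurdsson expressed the Siciak-Zahariuta extremal function of a domain in $\C^n$ as an infimum over analytic discs in $\P^n$ with boundary in the domain. We prove their formula, with an arbitrary weight and an arbitrary smooth closed real $(1,1)$-form, for every domain in every rationally connected projective manifold. For discs lying on rational curves, the formula characterizes rational connectedness. For arbitrary discs it does not, since we also prove it on all smooth Weierstrass K3 surfaces. Finally, we answer a question of L\'arusson and Sigurdsson by showing that the number of poles of the discs cannot be bounded.
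\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $X$ be a domain in $\C^n$, that is, a nonempty connected open set. Its Siciak-Zahariuta extremal function $V_X$ is the largest plurisubharmonic function of logarithmic growth that is nonpositive on $X$. L\'arusson and Sigurdsson \cite[Theorem 3]{LS1} proved that $V_X(z)$ is the infimum of
\[
J(f)=-\sum_{f(\zeta)\in H_\infty}\log|\zeta|
\]
over the analytic discs $f$ in $\P^n$ with centre $z$ and boundary in $X$. Here $H_\infty$ is the hyperplane at infinity, and the points of $f^{-1}(H_\infty)$, the poles of $f$, are counted with multiplicity. They called this Lempert's formula, because Lempert had proved it for convex sets \cite[Appendix]{Mo}. In the convex case one simple pole is enough, and they asked whether this is so for every domain.

The formula has since been extended to weighted extremal functions \cite{MS}, to domains in $\P^n$ \cite{Ma2}, and, by using discs with weak boundary values, to disconnected sets \cite{LS2}. Both sides make sense for a domain $X$ in any projective manifold $M$, with the global extremal function of Guedj and Zeriahi \cite{GZ} in place of $V_X$. For $X=M$, their equality is Magn\'usson's version \cite{Ma1} of the theorem of Poletsky and Rosay \cite{P,R}; see also \cite{LSWZ}. For smaller $X$, the difficulty is to get the whole boundary of the disc into $X$. On affine varieties, Drinovec Drnov\v sek and Forstneri\v c \cite{DF} obtained formulas of another kind, as Poisson envelopes built from Green functions of complex curves. L\'arusson and Poletsky \cite{LP} and Drinovec Drnov\v sek \cite{D} gave sufficient conditions for the related disc formula for plurisubharmonic subextensions, and \cite{LP} shows that this formula can fail. As far as we know, $\P^n$ is the only projective manifold on which Lempert's formula has been established for all domains.

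Our first main result, Theorem 2, is that Lempert's formula holds for every domain in every rationally connected projective manifold, and so in particular on all Fano manifolds. The weight and the $(1,1)$-form are arbitrary. Theorem 3 shows that for discs lying on rational curves, this is exactly the right class of manifolds. One might expect the same for arbitrary discs, since a disc with boundary in a tiny ball and a distant centre resembles a rational curve. Our second main result, Theorem 4, shows that this is false: the formula holds on every K3 surface that has an elliptic fibration with a section and irreducible fibres. We do not have a complete description of the projective manifolds on which it holds. Theorem 5 answers the question about poles in the negative. For $n\geq2$, no bound on the number of poles is possible, even if multiplicities are ignored.

The paper is organized around a criterion, Theorem 1, which reduces the formula to a qualitative property of paths in $M$. Its proof follows Poletsky in attaching discs along the boundary of a given disc. Where two families of attached discs fail to match, we make a detour along a small tree, which carries almost no harmonic measure. We then verify the criterion on rationally connected manifolds, using a theorem of Koll\'ar and Szab\'o, and on K3 surfaces, using the period lattice in place of moving rational curves. The last section, on poles, is independent of the others.

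\section*{Good paths and a criterion for Lempert's formula}

\noindent
Throughout, $M$ is a connected projective manifold of positive dimension, $\D$ is the unit disc, and $\sigma$ is normalized arc length on $\T=\partial\D$. An analytic disc in a complex manifold $Y$ is a holomorphic map $f$ from a neighbourhood of $\cD$ to $Y$, and its centre is $f(0)$. We write $\A_Y$ for the set of such discs and $\A_Y^X$ for the set of those with $f(\T)\subset X$. A \emph{path of discs} is a continuous map $I\times\{|\xi|<r\}\to Y$, holomorphic in $\xi$, where $I$ is a compact interval or arc and $r>1$. For $-1<a<1$, we put $\phi_a(\xi)=(\xi+a)/(1+a\xi)$.

Let $\theta$ be a smooth closed real $(1,1)$-form on $M$, and set
\[
T(f)=\int_\D\log\frac1{|\zeta|}\,f^*\theta,\qquad f\in\A_M.
\]
We normalize $dd^c$ so that $dd^c\log|\zeta|$ is the unit mass at $0$. If $f^*\theta=dd^c\rho$ near $\cD$, then
\begin{equation}\label{riesz}
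T(f)=\int_\T\rho\,d\sigma-\rho(0).
\end{equation}
A function $u$ is $\theta$-plurisubharmonic if $u+\rho$ is plurisubharmonic for every local potential $\rho$ of $\theta$. The constant $-\infty$ is allowed. For $X\subset M$ open and $q:X\to[-\infty,\infty)$ upper semicontinuous, define
\begin{gather*}
V=\sup\{u: u\text{ is $\theta$-plurisubharmonic on $M$ and }u\leq q\text{ on }X\},\\
H(f)=T(f)+\int_\T q\circ f\,d\sigma,\qquad
E(x)=\inf\{H(f):f\in\A_M^X,\ f(0)=x\}.
\end{gather*}
By \eqref{riesz}, $V\leq E$. We say that \emph{Lempert's formula holds for $X$} if $V=E$ on $M$ for every $\theta$ and every $q$.

This contains the classical statement. Let $A\subset\C^N$ be a smooth connected affine variety, and let $M\to\P^N$ be a resolution of its closure that is an isomorphism over $A$. Let $\theta$ be the pullback of the Fubini-Study form and let $q=-\frac12\log(1+\|z\|^2)$. For $X\subset A$, the function $V-q$ is the largest plurisubharmonic function of logarithmic growth on $A$ that is nonpositive on $X$. By Jensen's formula, $H(f)-q(f(0))=J(f)$. So Lempert's formula says that $V_X$ is the envelope of $J$.

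Call a disc in $\A_M^X$ \emph{anchored} if it maps the radius $[0,1]$ into $X$. Call a path in $M$ \emph{good} if it is the path of centres of a path of discs in $\A_M^X$ whose first and last discs are anchored.

\begin{theorem}
Let $X$ be a nonempty open subset of $M$. Suppose that
\begin{enumerate}
\item[(i)] every point outside some proper analytic subset of $M$ is the centre of a disc in $\A_M^X$, and
\item[(ii)] every path in $M$ with end points in $X$ is a uniform limit of good paths.
\end{enumerate}
Then Lempert's formula holds for $X$.
\end{theorem}

\noindent
\textbf{Remarks. 1.} Some hypothesis is needed. If $X$ is a small ball in an abelian variety, then the maximum principle on the universal cover shows that $E=\infty$ outside $X$. But $V$ is bounded when $\theta$ is K\"ahler and $q=0$ \cite{GZ}.

\textbf{2.} The conditions of \cite{LP} require a class of discs in which any two with the same centre are homotopic with the centre fixed. Conditions (i) and (ii) ask for no such homotopies, and they involve no bound on $H$. The use of planar trees to pass between discs goes back to J\"oricke \cite{J}.

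\medskip

We first transfer the problem to affine space by Jouanolou's device. Embed $M$ in $\P^N$, and let $Y$ be the set of linear projections of $\C^{N+1}$ onto lines that belong to $M$. It is a closed submanifold of the space $\C^m$ of matrices, and $Y\to M$ is a bundle of affine spaces. By the Docquier-Grauert theorem, a neighbourhood $\Omega$ of $Y$ in $\C^m$ retracts holomorphically onto $Y$. Let $P:\Omega\to M$ be the resulting map and $W=P^{-1}(X)$. We pull $\theta$ and $q$ back by $P$ without changing notation, so that $H(f)=H(P\circ f)$ for $f\in\A_\Omega^W$. Anchored discs and good paths in $\Omega$ are defined with respect to $W$.

\begin{lemma}
\textup{(a)} A path of discs in $M$ lifts to a path of discs in $Y$, with any prescribed continuous lifting of the path of centres.

\textup{(b)} If \textup{(ii)} holds, then every path in $Y$ with end points in $W$ is a uniform limit of good paths.

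\textup{(c)} If $q$ is continuous and finite, then $H$ is continuous on $\A_\Omega^W$ for uniform convergence on $\cD$.
\end{lemma}

\begin{proof}
For $A\in Y$ and any matrix $y$, the matrix $A^y=A+Ay(1-A)$ is a projection with the same image as $A$. It equals $y$ if $y$ is itself such a projection.

(a) Let $(F_t)$ be the path. For each $t_0$, there are linear forms $\lambda(\xi)$, holomorphic in $\xi$, that do not vanish on the line $F_{t_0}(\xi)$. For $t$ near $t_0$, project onto $F_t(\xi)$ along $\ker\lambda(\xi)$. A partition of unity in $t$ gives a lifting $A_t(\xi)$, and $A_t(\xi)^{y(t)}$ has the prescribed centres $y(t)$.

(b) Let $y(t)$ be the path. Take a good path in $M$ close to $P(y(t))$, and let $A(t)$ be the orthogonal projections onto its points. Then $A(t)^{y(t)}$ is close to $y(t)$, and it is good by (a).

(c) Given $f_0$, the pullback of $\theta$ by $(\zeta,b)\mapsto f_0(\zeta)+b$ has a smooth potential on a convex neighbourhood of $\cD\times\{0\}$. Apply \eqref{riesz}.
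\end{proof}

The next lemma is the analytic core of Theorem 1. We prove it after deducing the theorem.

\begin{lemma}
Let $q$ be continuous and finite, and let $h\in\A_\Omega$. Suppose that $\T$ is divided into finitely many closed arcs, and that each arc carries a path of discs $F_\zeta\in\A_\Omega^W$ with centres $h(\zeta)$, whose first and last discs are anchored. Then for every $\epsilon>0$ there is $g\in\A_\Omega^W$ with $g(0)=h(0)$ and
\[
H(g)<T(h)+\int_\T H(F_\zeta)\,d\sigma(\zeta)+\epsilon.
\]
\end{lemma}

\begin{proof}[Proof of Theorem 1]
Constant discs show that $E\leq q$ on $X$. So it suffices to prove that $E$ is $\theta$-plurisubharmonic. If continuous functions $q_j$ decrease to $q$, then the corresponding envelopes decrease to $E$. We may therefore assume that $q$ is continuous and finite. Lifting a disc to $Y$ and translating it shows that $E$ is upper semicontinuous. We will prove that
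\begin{equation}\label{mean}
E(h(0))\leq T(h)+\int_\T E\circ h\,d\sigma
\end{equation}
for every $h\in\A_M$ with $E\circ h<\infty$ on $\T$. Every point of $M$ is the centre of a disc whose boundary avoids the analytic set in (i), so \eqref{mean} implies that $E<\infty$ everywhere. Then \eqref{mean} holds for all $h$, and by \eqref{riesz} it is the required sub-mean value property.

Let $v$ be a continuous function on $\T$ with $v>E\circ h$. Lift $h$ to $Y$ and call the lifting $h$ as well. For $\zeta_0\in\T$, choose $f\in\A_Y^W$ with centre $h(\zeta_0)$ and $H(f)<v(\zeta_0)$. For $\zeta$ near $\zeta_0$, retract the translate $f+h(\zeta)-h(\zeta_0)$ onto $Y$. By compactness, there are points $\zeta_1,\dots,\zeta_l$ that cut $\T$ into closed arcs, each carrying a path of discs in $\A_Y^W$ with centres $h(\zeta)$ and with $H<v(\zeta)$.

At $\zeta_j$ we have an incoming disc $f^-$ and an outgoing disc $f^+$, with a common centre $y$. Choose $c<1$ with $f^\pm([c,1])\subset W$. For $0\leq t\leq1$, put
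\[
f^\pm_t=f^\pm\circ\phi_{ct},\qquad \gamma(\pm t)=f^\pm(ct).
\]
The discs $f_1^\pm$ are anchored, and $\gamma:[-1,1]\to Y$ has its end points in $W$. Choose $\delta>0$ so that translations of length less than $\delta$ keep all $f_t^\pm$ in $\A_\Omega^W$ and keep $f_1^\pm$ anchored. By Lemma 1, there is a good path $\beta$ with $\|\beta-\gamma\|<\delta$.

Attach to $\cD$ at $\zeta_j$, on the outside, a Y-shaped tree consisting of a stem and two branches. Extend $h$ to the tree so that the stem runs along the segment from $y$ to $\beta(0)$, the first branch along $\beta(-t)$, and the second along $\beta(t)$, $0\leq t\leq1$. As we walk around the tree, we assign discs in $\A_\Omega^W$ to its points as follows.
\begin{itemize}
\item Going out along the stem, use the translates of $f^-$. Going on to the first tip, use the discs $f_t^-+\beta(-t)-\gamma(-t)$.
\item From the first tip to the second, use a path of discs that exhibits $\beta$ as good.
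\item Returning from the second tip, use $f_t^++\beta(t)-\gamma(t)$, and then the translates of $f^+$.
\end{itemize}
Each disc is centred at the value of $h$ at its point. The only discontinuities are at the tips, and all the discs there are anchored.

Do this at every $\zeta_j$, with disjoint trees, and let $S$ be the union of $\cD$ and the trees. The conformal map $\Phi:\C\setminus\cD\to\C\setminus S$ fixing $\infty$ extends continuously to $\T$, and $\Phi|\T$ is the walk around $S$. So the preimages of the tips divide $\T$ into arcs, each carrying a path of discs $F_z$ with centres $h(\Phi(z))$ and with anchored ends. The numbers $H(F_z)$ are bounded, and the trees meet $\T$ in a finite set. Hence, given $\epsilon>0$, there is a continuous function $\hat v$ on $\C$ with
\[
H(F_z)\leq\hat v(\Phi(z)),\qquad \int_\T\hat v\,d\sigma<\int_\T v\,d\sigma+\epsilon.
\]

By Mergelyan's theorem, approximate $h$ on $S$ by a polynomial map $h_1$ with $h_1(0)=h(0)$. For $r>1$, let $\psi_r$ be a Riemann map from $\D$ onto the interior of the analytic curve $\Phi(r\T)$, with $\psi_r(0)=0$. As $r$ decreases to $1$, the Green functions of these domains with pole at $0$, extended by zero, decrease to $\log^+(1/|\zeta|)$ off the trees, by Carath\'eodory's kernel theorem. Therefore
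\[
T(h_1\circ\psi_r)\to T(h_1),\qquad (\psi_r)_*\sigma\to\sigma\ \text{ weakly}.
\]
Define a homeomorphism $\zeta\mapsto z$ of $\T$ by $\psi_r(\zeta)=\Phi(rz)$, and translate $F_z$ so that its centre becomes $h_1(\psi_r(\zeta))$. These translations are uniformly small if $h_1$ is close to $h$ and then $r$ is close to $1$. So Lemma 2 applies to $h_1\circ\psi_r$. With Lemma 1(c), it gives $g\in\A_\Omega^W$ with $g(0)=h(0)$ and
\[
H(g)<T(h)+\int_\T v\,d\sigma+3\epsilon.
\]
Taking the infimum over $v$ and $\epsilon$ proves \eqref{mean}.
\end{proof}

The following proof adapts the constructions of Poletsky \cite{P} and of Bu and Schachermayer \cite{BS}. The point is to make the attached discs taper off exactly along their anchoring radii.

\begin{proof}[Proof of Lemma 2]
Shrink the arcs slightly to disjoint closed arcs $I_1,\dots,I_l$. The discs at their end points are still anchored, and $h$ maps the closure of $R=\T\setminus\bigcup I_j$ into $W$. Moreover, $\int_R|q\circ h|\,d\sigma$ and $\int_R|H(F_\zeta)|\,d\sigma$ are as small as we wish. By truncating Taylor series in $\xi$ and approximating the coefficients on $I_j$, we may assume that
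\[
F_\zeta(\xi)=h(\zeta)+Q_j(\zeta,\xi),\qquad \zeta\in I_j,
\]
where $Q_j$ is a polynomial map with $Q_j(\zeta,0)=0$. For $\xi\in\C^l$, put $\Gamma(\zeta,\xi)=h(\zeta)+\sum_jQ_j(\zeta,\xi_j)$. Let $e_1,\dots,e_l$ be the standard basis of $\C^l$, and set
\begin{align*}
K&=(\cD\times\{0\})\cup\bigcup_j(I_j\times\cD e_j),\\
K'&=(\overline R\times\{0\})\cup\bigcup_j(I_j\times\T e_j)\cup\bigcup_j(\partial I_j\times[0,1]e_j).
\end{align*}
Then $\Gamma(K)\subset\Omega$ and $\Gamma(K')\subset W$.

Let $w_j$ map $\D$ conformally onto a rectangle $(0,a_j)\times(0,2\pi)$, with $I_j$ corresponding to the left side. It extends to a homeomorphism of the closures, and it is a uniform limit of polynomials on $\cD$. The set $K$ is defined in $\cD\times\C^l$ by the inequalities $|\xi_je^{kw_j(\zeta)}|\leq1$ for all $j$ and all $k\geq0$, so it is polynomially convex. It is also contractible. Hence $\Gamma^*\theta$ is exact on some Stein neighbourhood of $K$, and there $\Gamma^*\theta=dd^c\rho$ with $\rho$ smooth.

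For a positive integer $k$, put $\alpha=(e^{-kw_1},\dots,e^{-kw_l})$ and
\[
g_k(\zeta)=\Gamma\big(\zeta,\alpha(\zeta)-\alpha(0)\big),\qquad\zeta\in\cD.
\]
Then $g_k(0)=h(0)$. The function $\alpha_j$ has modulus $1$ on $I_j$. It takes values in $[0,1]$ on the two adjacent arcs that correspond to the horizontal sides of the rectangle. As $k\to\infty$, it tends to $0$ locally uniformly on $\cD\setminus I_j$. So the points $(\zeta,\alpha(\zeta)-\alpha(0))$ accumulate only on $K$ for $\zeta\in\cD$, and only on $K'$ for $\zeta\in\T$. For large $k$, therefore, $g_k(\cD)\subset\Omega$ and $g_k(\T)\subset W$. The discs $g_k(s\,\cdot)$ lie in $\A_\Omega^W$ for $s<1$ close to $1$, and by \eqref{riesz},
\[
\lim_{s\to1}H(g_k(s\,\cdot))=\int_\T(\rho+q\circ\Gamma)\big(\zeta,\alpha(\zeta)-\alpha(0)\big)\,d\sigma-\rho(0,0).
\]
Now $\operatorname{Im}w_j$ is a diffeomorphism from the interior of $I_j$ onto $(0,2\pi)$. By the Riemann-Lebesgue lemma, the image of $\sigma|I_j$ under $\zeta\mapsto(\zeta,\alpha_j(\zeta))$ converges weakly to $\sigma\times\sigma$ on $I_j\times\T$. So as $k\to\infty$, the right-hand side tends to
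\[
\int_R(\rho+q\circ\Gamma)(\zeta,0)\,d\sigma+\sum_j\int_{I_j}\int_\T(\rho+q\circ\Gamma)(\zeta,\xi e_j)\,d\sigma(\xi)\,d\sigma(\zeta)-\rho(0,0).
\]
By \eqref{riesz} again, this equals $T(h)+\int_Rq\circ h\,d\sigma+\sum_j\int_{I_j}H(F_\zeta)\,d\sigma$.
\end{proof}

\section*{Lempert's formula on rationally connected manifolds}

\noindent
Recall that $M$ is rationally connected if two general points lie on a rational curve. For the basic theory we refer to \cite{K}. We use the following case of a theorem of Koll\'ar and Szab\'o \cite[Theorem 16]{KS}. Let $Z$ be a smooth projective rationally connected variety of dimension at least $3$ over a field $k$ of characteristic zero, and let $z_1,z_2$ be distinct $k$-points of $Z$. Then there is a geometrically irreducible family, defined over $k$, of smooth rational curves in $Z$ through $z_1$ and $z_2$.

\begin{theorem}
Lempert's formula holds for every domain $X$ in a rationally connected projective manifold $M$.
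\end{theorem}

In particular, $V_X$ is the envelope of $J$ for every domain in a smooth affine variety with a rationally connected compactification. The case of $\C^n$ is \cite[Theorem 3]{LS1}.

\begin{proof}
For $g:\P^1\to M$, write $e(g)=(g(0),g(\infty))$. Apply the theorem of Koll\'ar and Szab\'o to $M\times\P^3$ over the function field $k$ of $M\times M$, with the points given by the two projections to $M$ and a fixed point of $\P^3$. Spreading out and projecting to $M$, we get a family of maps $\P^1\to M$ over an irreducible variety $B$, such that $e:B\to M\times M$ is dominant and $k$ is algebraically closed in $\C(B)$. After shrinking $B$, these maps are free. They then lie in one component $\mathcal R$ of the smooth variety of free maps $\P^1\to M$ \cite[II.3]{K}. This component is invariant under $\operatorname{Aut}\P^1$.

The field $k$ is algebraically closed in $\C(\mathcal R)$ too. Indeed, since $\mathcal R$ is normal, an element algebraic over $k$ is regular over a Zariski open subset of $M\times M$. It thus pulls back to $B$, so its minimal polynomial has a root in $k$. Consequently, over a nonempty Zariski open set $U\subset M\times M$, the map $e:\mathcal R\to M\times M$ is a surjective submersion with connected fibres.

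For $x$ outside a proper algebraic subset of $M$, there is $g\in\mathcal R$ with $g(0)=x$ and $g(\infty)\in X$. The disc $\xi\mapsto g(R\xi)$ lies in $\A_M^X$ for large $R$. This proves (i).

For (ii), let $\gamma:[0,1]\to M$ have its end points in $X$. Take $g_0\in\mathcal R$ with $g_0(0)\in X$ close to $\gamma(0)$. Precomposing with $\xi\mapsto s\xi/(1+\xi)$ for small $s>0$, we may assume that $g_0([0,\infty])\subset X$. After a small perturbation, $e(g_0)\in U$. Choose $g_1$ in the same way for $\gamma(1)$. Since $X$ is connected and the complement of $U$ has real codimension at least $2$, there is a path in $U\cap(M\times X)$ from $e(g_0)$ to $e(g_1)$ whose first component is close to $\gamma$.

Over $U$, the map $e$ has local sections and path connected fibres. So after inserting finitely many short pauses, we can lift this path to a path $(g_t)$ in $\mathcal R$ from $g_0$ to $g_1$. For large $R$, all the discs $\xi\mapsto g_t(R\xi)$ lie in $\A_M^X$, and the first and last are anchored. Now Theorem 1 applies.
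\end{proof}

Call a disc \emph{rational} if it extends to a holomorphic map $\P^1\to M$. The next result, and no other, uses a recent theorem of Du, Guo, and Xie \cite[Theorem 1.7]{DGX}. It implies that on a rationally connected projective manifold, every analytic disc can be approximated uniformly near $\cD$ by rational discs with the same centre.

\begin{theorem}
A projective manifold $M$ is rationally connected if and only if, for every domain $X\subset M$ and all $\theta$ and $q$, the function $V$ is the envelope of $H$ over the rational discs in $\A_M^X$.
\end{theorem}

\begin{proof}
The functional $H$ is upper semicontinuous for uniform convergence near $\cD$. So if $M$ is rationally connected, the formula follows from Theorem 2 and the approximation theorem just quoted.

If $M$ is not rationally connected, then all rational curves through a very general point $x$ lie in one proper subvariety, namely the fibre through $x$ of the maximal rationally connected fibration \cite[IV.5]{K}. Take $X$ disjoint from this fibre, $\theta$ K\"ahler, and $q=0$. Then $V(x)<\infty$, but no rational disc in $\A_M^X$ has centre $x$.
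\end{proof}

\section*{Lempert's formula on K3 surfaces}

\noindent
A K3 surface has only countably many rational curves. Nevertheless, the following holds.

\begin{theorem}
Let $M$ be a K3 surface with an elliptic fibration $\pi:M\to\P^1$ that has a section and only irreducible fibres. Then Lempert's formula holds for every domain $X$ in $M$.
\end{theorem}

These surfaces are the smooth Weierstrass models $y^2=x^3+a(t)x+b(t)$, where $a$ and $b$ are binary forms of degrees $8$ and $12$. They are projective and depend on $18$ moduli. We deduce the theorem from an approximation result.

\begin{proposition}
Let $\gamma:[-1,1]\to M$ be a path with end points in $X$ that avoids the singular fibres. Then there are discs $f\in\A_M^X$ with $f(0)=\gamma(0)$ such that $f|[-1,1]$ is uniformly as close to $\gamma$ as we wish.
\end{proposition}

This gives (i) at once. For $c<1$ close to $1$, the discs $\xi\mapsto f(\phi_{ct}(e^{i\pi(1-t)/2}\xi))$, $-1\leq t\leq1$, show that the path $f(ct)$ is good. Paths avoiding the singular fibres are dense, so (ii) holds too, and Theorem 4 follows from Theorem 1.

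To prove the Proposition, we first solve the problem by a map with finitely many essential singularities, and then remove them one at a time. Runge theorems for maps to compact manifolds have been obtained by grafting rational curves \cite{G,DGX}. Here we graft sections of $\pi$ over a punctured sphere instead.

We need some standard facts; see \cite[Chapter 11]{H}. Let $M^\circ$ be $M$ minus the singular points of the fibres. It is a family of commutative groups, written additively. Its bundle of Lie algebras $L$ is isomorphic to $\O(-2)$, and we identify $L$ with the cotangent bundle of $\P^1$. The map $\exp:L\to M^\circ$ is a surjective local biholomorphism. Its kernel is the sheaf $\Lambda\cong R^1\pi_*\Z$, which is the direct image of a local system of lattices on the set of regular values. The Leray spectral sequence of $\pi$ degenerates, with two consequences.
\begin{enumerate}
\item[(a)] $H^2(\P^1,\Lambda)=H^3(M,\Z)=0$. In other words, the monodromy group of $\Lambda$ has no nonzero coinvariants.
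\item[(b)] $H^1(\P^1,\Lambda)$ is the orthogonal complement in $H^2(M,\Z)$ of the fibre and the section, so it has rank $20$. Its image $\Pi$ in $H^1(\P^1,L)=H^2(M,\O)$ spans this space over $\R$.
\end{enumerate}
We identify $H^1(\P^1,L)$ with $\C$ by taking residues, so $\Pi$ is a subgroup of $\C$.

Let $t$ be an affine coordinate on $\P^1$, let $C_0\subset\C$ be the set of finite regular values of $\pi$, and write $\Exp(t,u)=\exp(u\,dt)$. If $g$ is a meromorphic function, then a holomorphic section of $g^*L$ is a holomorphic function $v$ that vanishes to order at least $2m$ at each pole of $g$ of order $m$. For such $v$, the map $\Exp(g,v)$ is a holomorphic lifting of $g$ to $M^\circ$.

\begin{lemma}
There is a dense open set $C_1\subset C_0$ with the following property. For $t_0\in C_1$ and $p\in\Pi$, there are holomorphic sections $s_k$ of $M^\circ$ over $\P^1\setminus\{t_0\}$ such that, on a fixed neighbourhood of $t_0$,
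\[
s_k=\Exp\Big(t,\frac{p_k}{t-t_0}+\psi_k(t)\Big).
\]
Here $p_k\to p$, the $\psi_k$ are holomorphic, and there are integers $n_k\to\infty$ such that $\psi_k/n_k$ converges uniformly to a function $\psi$ with a simple zero at $t_0$.
\end{lemma}

\begin{proof}
Represent a basis of $H^1(\P^1,\Lambda)$ by \v Cech cocycles on a finite cover $(U_i)$, and let $\mathcal Z\cong\Z^{20}$ be the group they generate. Since $\O(-1)$ has no cohomology, each $x\in\mathcal Z\otimes\R$ is the coboundary of a unique family $(u_i^x)$ of sections of $L$ that are holomorphic except for at most a simple pole at $t_0$. This family is $\R$-linear in $x$. Its residue $p(x)$ at $t_0$ is the class of $x$ in $H^1(\P^1,L)$, so $p(x)$ is independent of $t_0$ and $p(\mathcal Z)=\Pi$. For $x\in\mathcal Z$, the maps $\exp u_i^x$ glue to a section $s^x$ over $\P^1\setminus\{t_0\}$.

Fix $x\neq0$ in $\mathcal Z\otimes\R$ with $p(x)=0$. Then the $u_i^x$ are holomorphic and independent of $t_0$. Locally on $C_0$, write $u_i^x=b_1\lambda_1+b_2\lambda_2$, where $\lambda_1,\lambda_2$ is a basis of $\Lambda$ and $b_1,b_2$ are real-valued and real analytic. Let $C_1$ be the set where $(db_1,db_2)\neq0$. It does not depend on $i$ or on the basis. If it were empty, the $u_i^x$ would be sections of $\Lambda\otimes\R$, and $x$ would vanish in $H^1(\P^1,\Lambda)\otimes\R$. So $C_1$ is open and dense, by real analyticity.

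For $t_0\in C_1$, put $\psi=u_i^x-b_1(t_0)\lambda_1-b_2(t_0)\lambda_2$ near $t_0$. Then $\psi(t_0)=0$, and $d\psi=\lambda_1db_1+\lambda_2db_2\neq0$ at $t_0$. Choose $x_0\in\mathcal Z$ with $p(x_0)=p$. By Dirichlet's approximation theorem, there are integers $n_k\to\infty$ and $x_k\in\mathcal Z$ with $x_k-n_kx\to x_0$. Take $s_k=s^{x_k}$, with the logarithm
\[
u_i^{x_k}-\lfloor n_kb_1(t_0)\rfloor\lambda_1-\lfloor n_kb_2(t_0)\rfloor\lambda_2.\qedhere
\]
\end{proof}

Let $\Delta$ be an open disc centred at $0$ and let $A\subset\Delta\setminus\{0\}$ be finite. Call a holomorphic map $f:\Delta\setminus A\to M^\circ$ \emph{admissible} if $g=\pi\circ f$ extends to a nonconstant meromorphic function on $\Delta$ with $g(0)\neq\infty$, and the following holds at every $a\in A$. We have $g(a)\in C_1$ and $g'(a)\neq0$, and near $a$ we have $f=\Exp(g,v)$, where $v$ has a simple pole at $a$ and $\operatorname{Res}_a(v\,dg)\in\Pi$.

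\begin{lemma}
Let $f$ be admissible, let $a\in A$, and let $\Delta'$ be a smaller concentric disc containing $A$. Then there are admissible maps $f_k$ on $\Delta'\setminus(A\setminus\{a\})$, with $f_k(0)=f(0)$, that converge to $f$ locally uniformly on $\Delta'\setminus A$.
\end{lemma}

\begin{proof}
We first work near $a$. Put $y=\zeta-a$ and translate $t$ so that $g(a)=0$. Write
\[
g=g_1y+O(y^2),\qquad v=c/y+c_0+c_1y+\hat v,\qquad \hat v=O(y^2).
\]
Apply Lemma 3 with $t_0=0$ and $p=-cg_1\in\Pi$. Put $\mu=\psi'(0)$ and $\epsilon=\epsilon_k=c/(\mu n_k)$. Let $Q=1+O(y^2)$ be a polynomial that vanishes at $\zeta=0$ and vanishes twice at each other point of $A$. For small $\tau=(\tau_0,\tau_1)\in\C^2$, set
\[
G=g+(\tau_0+\tau_1y)Q,\qquad \tilde g_k=G+\epsilon Q/y.
\]
Choose $r>0$ so that the formula of Lemma 3 holds for $|t|\leq3r$. Choose a small disc $U_0$ about $a$ on whose closure $|Q-1|<1/4$ and $|G|<r/2$ for all small $\tau$. Let $\Sigma_k$ be the circle $|y|=|\epsilon|/r$. Then $|\tilde g_k|<2r$ on the closed annulus between $\Sigma_k$ and $\partial U_0$, and $|\tilde g_k|>r/4$ on and inside $\Sigma_k$.

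Let $\sum_jb_jy^j$ be the Laurent series of $\psi_k(\tilde g_k)$ on this annulus. Its coefficients are holomorphic in $\tau$. On every fixed circle about $a$ in $U_0$, Taylor's formula gives
\begin{equation}\label{taylor}
\psi_k(\tilde g_k)=\psi_k(G)+\frac{cQ}{\mu y}\,\psi'(G)+o(1)\qquad(k\to\infty),
\end{equation}
uniformly in $\tau$. Since $p_k/(\epsilon n_k)\to-\mu g_1$, it follows that
\[
\frac1{n_k}\Big(b_0-c_0,\ b_1+\frac{p_k}\epsilon-c_1\Big)\longrightarrow
\big(\psi(\tau_0),\ \psi'(\tau_0)(g_1+\tau_1)-\mu g_1\big),
\]
uniformly in $\tau$. The limit vanishes at $\tau=0$, and its Jacobian determinant there is $\mu^2\neq0$. So for large $k$ we can choose $\tau=\tau^{(k)}\to0$ such that $b_0=c_0$ and $b_1+p_k/\epsilon=c_1$. With this choice, put
\[
w_k=\sum_{j<0}b_jy^j+c_0+c_1y+\hat v.
\]
By \eqref{taylor}, $w_k\to v$ locally uniformly on $U_0\setminus\{a\}$. Near $\Sigma_k$,
\[
w_k-\frac{p_k}{\tilde g_k}-\psi_k(\tilde g_k)=p_k\Big(\frac y\epsilon-\frac1{\tilde g_k}\Big)+\hat v-\sum_{j\geq2}b_jy^j.
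\]
Call the right-hand side $w_k^*$. It is holomorphic inside $\Sigma_k$ and vanishes twice at $a$, the simple pole of $\tilde g_k$. Also, $\tilde g_k$ omits $0$ inside $\Sigma_k$. Hence
\[
\Exp(\tilde g_k,w_k)\ \text{ outside }\Sigma_k,\qquad s_k\circ\tilde g_k+\Exp(\tilde g_k,w_k^*)\ \text{ inside }\Sigma_k
\]
together define a holomorphic lifting $f_k^0:U_0\to M^\circ$ of $\tilde g_k$.

It remains to glue. Cover $\overline{\Delta'}$ by $U_0$ and finitely many further small discs $U_i\subset\Delta$, on each of which $f=\Exp(g,v_i)$ for a section $v_i$ of $g^*L$ with poles only in $A$. Take $v_0=v$. We arrange that the closures of the overlaps $U_i\cap U_j$, $i\neq j$, avoid $A\cup\{0\}$ and are mapped by $g$ into $C_0$.

On the overlaps, $v_i-v_j$ is a cocycle with values in $g^{-1}\Lambda$, and $\tilde g_k\to g$. So for large $k$ it deforms to a cocycle $\lambda_{ij}^k$ with values in $\tilde g_k^{-1}\Lambda$, and $\lambda^k_{ij}\to v_i-v_j$. Put $v_0^k=w_k$ and $v_i^k=v_i$ for $i\neq0$. Then $\lambda_{ij}^k-v_i^k+v_j^k$ is a holomorphic cocycle that tends to $0$.

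Let $\mathfrak d$ be twice the polar divisor of $g$, plus $2[a]+[0]$. The sheaf $\O(-\mathfrak d)$ has no first cohomology on a plane domain. By the open mapping theorem for Fr\'echet spaces, our cocycle equals $\eta_i^k-\eta_j^k$, where the $\eta_i^k$ are holomorphic on $U_i$, vanish on $\mathfrak d$, and tend to $0$ locally uniformly. Therefore the maps
\[
f_k^0+\Exp(\tilde g_k,\eta_0^k)\ \text{ on }U_0,\qquad \Exp(\tilde g_k,v_i+\eta_i^k)\ \text{ on }U_i\setminus A,\ i\neq0,
\]
glue to a map $f_k$. It has the centre and the convergence required. At the other points of $A$, the $1$-jet of $g$ and the polar part of $v_i$ are unchanged, so $f_k$ is admissible.
\end{proof}

\begin{proof}[Proof of the Proposition]
Choose the coordinate $t$, and perturb $\gamma$ away from $0$, so that $\pi\circ\gamma$ lies in $C_0$. Let $K=\T\cup[-1,1]$, and let $D_+$ and $D_-$ be the components of $\D\setminus K$.

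Fix a closed coordinate ball $B$ in the connected set $X\cap\pi^{-1}(C_0)$. Choose $\eta>0$ so that $x+\Exp(\pi(x),u)\in X$ for $x\in B$ and $|u|\leq\eta$. By (b), there is $R$ such that every complex number is within $R$ of $2\pi i\Pi$. Extend $\gamma$ to a continuous map $c:K\to\pi^{-1}(C_0)$ with $c(\T)\subset X$. We do this so that each of the two open semicircles contains a closed arc that $c$ maps into the interior of $B$, and on which $\pi\circ c$ has length greater than $R/\eta$.

Since $K$ has zero area, rational functions are dense in $C(K)$. Approximate $\pi\circ c$ by a rational function $g$ with the same value at $0$. Add to $g$ two terms $\epsilon\zeta/(\zeta-a)$, with $\epsilon$ tiny and $a$ a general point of $D_+$ and of $D_-$, respectively. Then $g$ maps a subset of each half-disc biholomorphically onto the complement in $\P^1$ of a small disc in $C_0$. So $g^{-1}\Lambda$ has the full monodromy group of $\Lambda$ on each half-disc. Replace $c$ by a nearby continuous lifting of $g|K$ with the same value at $0$. The conditions on the two arcs persist, because length is lower semicontinuous.

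The obstruction to a continuous logarithm of $c$ is a class in $H^1(K,g^{-1}\Lambda)$. The groups $H^2_c(D_\pm,g^{-1}\Lambda)$ are the coinvariants of the monodromy, so they vanish by (a). Hence the class extends to $H^1(\cD,g^{-1}\Lambda)$. Since $H^1(\cD,\O(g^*L))=0$, the exponential sequence shows that the extension is the class of a holomorphic lifting $s$ of $g$ to $M^\circ$, defined near $\cD$. Thus
\[
c=s+\Exp(g,v)\quad\text{on }K,
\]
with $v$ continuous. By adding to $v$ a continuous function of modulus at most $\eta$, supported in the two chosen arcs, we can arrange that
\[
p_\pm=\frac1{2\pi i}\int_{\partial D_\pm}v\,dg\in\Pi.
\]
This keeps $c(\T)$ in $X$ and does not change $c$ on $[-1,1]$. Next, approximate $v$ on $K$ by a rational function with the same values of $v(0)$, $p_+$, and $p_-$, and call it $v$ again.

Let $\mathfrak r$ be the sum of $[0]$ and the ramification divisor of $g$ in $\cD$. Define a holomorphic $1$-form $\omega$ to be $v\,dg$ near $K$, and to be $0$ near the points of $\mathfrak r$ outside $K$. Choose $a_\pm\in D_\pm$ outside $\mathfrak r$. On a small neighbourhood of $K\cup\operatorname{supp}\mathfrak r$,
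\[
\omega=\frac{p_+\,d\zeta}{\zeta-a_+}+\frac{p_-\,d\zeta}{\zeta-a_-}+d\chi
\]
with $\chi$ holomorphic. Fix $p\in\Pi\setminus\{0\}$. By Runge's theorem, approximate $e^{\chi/p}$ on a smaller neighbourhood by a rational function $\rho$, and replace $d\chi$ by $p\,d\rho/\rho$. The resulting rational form $\omega'$ approximates $\omega$. Its poles in $\C$ are simple and lie off $K$, and its residues lie in $\Pi$.

Moving these poles slightly, we may assume that each of them satisfies $g(a)\in C_1$ and $g'(a)\neq0$. Adding a small polynomial form, we may also assume that $\omega'-\omega$ vanishes on $\mathfrak r$. Then $v'=\omega'/dg$ is close to $v$ on $K$, and $v'(0)=v(0)$. Away from the poles of $\omega'$, it is a holomorphic section of $g^*L$ near $\cD$. Indeed, at a pole of $g$ of order $m$, the form $dg$ has a pole of order $m+1$, while $\omega'$ vanishes to order at least $m-1$.

So $s+\Exp(g,v')$ is admissible on a disc slightly larger than $\D$. It is holomorphic near $K$, is close to $c$ there, and takes $0$ to $\gamma(0)$. Finitely many applications of Lemma 4 give the required disc.
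\end{proof}

\section*{The number of poles}

\noindent
We return to $\C^n$. The case $N=1$ of the next theorem shows that Lempert's original formula, with one simple pole, does not extend to all domains. This settles the question raised in \cite{LS1}.

\begin{theorem}
Let $n\geq2$ and $N\geq1$. There are a point $z\in\C^n$ and a constant $C_N$ with the following property. For every $C$, there is a bounded domain $X\subset\C^n$, biholomorphic to the polydisc, such that $V_X(z)\leq C_N$, whereas $J(f)>C$ for every $f\in\A_{\P^n}^X$ with centre $z$ and at most $N$ distinct poles, of any multiplicities.
\end{theorem}

\begin{proof}
It suffices to treat $n=2$ and then take the product with $\D^{n-2}$. Choose distinct points $a_0,\dots,a_N\in\D\setminus\{0\}$, and put
\[
Q(x)=\prod_{j=0}^N(x-a_j),\qquad z=(0,1/Q(0)),\qquad X_k=\{(x,y):|x-4|<1,\ |y-1/Q(x)|<1/k\}.
\]
Let $x_0$ be a M\"obius map from $\D$ onto the exterior of the circle $|x-4|=1/2$, with $x_0(0)=0$. The disc $f_0=(x_0,1/Q(x_0))$ has centre $z$ and boundary in every $X_k$. So $V_{X_k}(z)\leq C_N:=J(f_0)$ for all $k$.

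Suppose that for some $C$ and every $k\geq1$ there is a disc $f_k$ with centre $z$, boundary in $X_k$, at most $N$ distinct poles, and $J(f_k)\leq C$. Let $B_k$ be the Blaschke product of its poles, normalized so that $B_k(0)=e^{-J(f_k)}$. For a polynomial $p$ of degree at most $m$, the maximum principle gives
\begin{equation}\label{bw}
|B_k^m\,p(f_k)|\leq\sup_{X_k}|p|\quad\text{on }\D.
\end{equation}
Pass to a subsequence along which $B_k\to B$ and $B_kf_k\to Bf$ locally uniformly. Here $B(0)\geq e^{-C}$, and $f=(x,y)$ is a pair of meromorphic functions with $f(0)=z$. Each $B_k$ is a product of at most $N$ powers of Blaschke factors. A nonconstant limit of such powers, if it does not vanish at $0$, is either another such power or a function $\exp(-c\frac{w+\zeta}{w-\zeta})$ with $w\in\T$ and $c>0$. So $B$ is inner, and its zeros and singular measure are carried by a set $Z\subset\cD$ of at most $N$ points.

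Take $m=N+2$ in \eqref{bw}. The polynomial $yQ(x)-1$ shows that $yQ(x)=1$ along $f$. The polynomials $yQ(x)/(x-a_j)$ then show that the functions $B^m/(x-a_j)$ are holomorphic and bounded by $1/2$ on $\D$.

For $w\in Z$ and a nonzero bounded holomorphic function $F$, let $\nu_w(F)$ be the order of $F$ at $w$ if $w\in\D$, and the mass at $w$ of the singular measure of $F$ if $w\in\T$. This extends to a valuation on the field of quotients of bounded holomorphic functions, and that field contains $x$. The functions $x-a_j$ differ by nonzero constants, so $\nu_w(x-a_j)>0$ for at most one $j$.

As there are $N+1$ indices, some $j$ has $\nu_w(x-a_j)\leq0$ for all $w\in Z$. Then $B^m$ divides the inner factor of $B^m/(x-a_j)$, and hence $|1/(x-a_j)|\leq1/2$ on $\D$. At the origin this says that $|a_j|\geq2$, a contradiction.
\end{proof}

\end{document}
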